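# Optimal Trade-offs for Energy-Efficient Scheduling with Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In energy-efficient scheduling, a machine running at speed $s$ draws power $s^\alpha$, and the goal is to minimize energy plus a quality of service cost. Balkanski, Perivier, Stein and Wei gave an algorithm with predictions that is $(1+\epsilon)$-consistent and $O(\epsilon^{-\alpha})$-robust for every monotone subadditive quality cost that admits a constant-competitive algorithm.

In this paper, we determine the optimal dependence on $\epsilon$ for every $\alpha>1$. For monotone subadditive costs, the optimal exponent is $\max\{\alpha-1,\alpha^2/(2\alpha-1)\}$. For energy plus flow time, weighted or not, it is $1-1/\alpha$. Both exponents are achieved by algorithms whose competitive ratio degrades smoothly with the prediction error. We also find the exact leading constant for deadlines, for fractional weighted flow time, and for the class of additive costs.

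## 1 Introduction

A processor saves energy by running slowly, but its jobs then wait longer. Speed scaling models this conflict by charging power $s^\alpha$ for speed $s$, where $\alpha>1$ is typically close to $3$. The main difficulty for an online scheduler is that the right speed depends on jobs that have not yet arrived.

A forecast of these jobs helps, but it may be wrong. An algorithm that uses one is therefore judged by its competitive ratio under a correct forecast (consistency) and under an arbitrary one (robustness). The basic question is how large the robustness must be when the consistency is $1+\epsilon$.

Balkanski, Perivier, Stein and Wei [6] studied this question for the General Energy-efficient Scheduling (GES) problem, which covers both deadlines and flow time. Their main theorem gives robustness $O(\epsilon^{-\alpha})$. Their lower bound, for flow time with $\alpha=2$, is $\Omega(\epsilon^{-1/2})$. In this paper, we close the gap for the general problem and for each special case that they consider.

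### 1.1 Our results

Let $R^*(\epsilon)$ be the infimum of the robustness over deterministic $(1+\epsilon)$-consistent algorithms. Table 1 summarizes our bounds.

| Quality cost | Previous upper bound | Previous lower bound | $R^*(\epsilon)$, this paper |
|---|---|---|---|
| Subadditive | $O(\epsilon^{-\alpha})$ [6] | $\Omega(\epsilon^{1-\alpha})$ [7] | $\Theta\big(\epsilon^{-\max\{\alpha-1,\ \alpha^2/(2\alpha-1)\}}\big)$ |
| Additive | $O(\epsilon^{-\alpha})$ [6] | $\Omega(\epsilon^{1-\alpha})$ [7] | $\sim\big(\frac{\alpha-1}{\epsilon}\big)^{\alpha-1}$ |
| Flow time, weighted or not | $O(\epsilon^{-\alpha})$ [6] | $\Omega(\epsilon^{-1/2})$ for $\alpha=2$ [6] | $\Theta\big(\epsilon^{-(1-1/\alpha)}\big)$ |
| Fractional weighted flow time | $O(\epsilon^{-\alpha})$ [6] | | $\sim\frac1\alpha\big(\frac{(\alpha-1)^2}{(\alpha^2+2\alpha-1)\epsilon}\big)^{1-1/\alpha}$ |
| Deadlines | $O(\epsilon^{1-\alpha})$, see Section 1.2 | $\Omega(\epsilon^{1-\alpha})$ [7] | $\sim\frac1\alpha\big(\frac{(\alpha-1)^2}{2\alpha\epsilon}\big)^{\alpha-1}$ |

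*Table 1. Robustness at consistency $1+\epsilon$. The symbol $\sim$ means that the ratio tends to $1$ as $\epsilon\to0$. In the first two rows, the upper bound holds for every monotone cost in the class that has a constant-competitive algorithm, and the lower bound holds for one fixed such cost.*

**The general problem.** Our first main result lowers the exponent $\alpha$ of [6] to
$$\rho=\max\Big\{\alpha-1,\ \frac{\alpha^2}{2\alpha-1}\Big\}$$
(Theorem 3.3). As in [6], the algorithm uses an offline and an online algorithm as black boxes, and its guarantee is a smooth function of the prediction error. The exponent is optimal, even for randomized algorithms. In particular, the trade-off changes form at $\alpha=(3+\sqrt5)/2$.

**Flow time.** Our second main result is a smooth algorithm with robustness $O(\epsilon^{-(1-1/\alpha)})$ for arbitrary job sizes and weights (Theorem 4.3). For $\alpha=3$, this replaces $\epsilon^{-3}$ by $\epsilon^{-2/3}$. The matching lower bound holds for unit jobs and for randomized algorithms.

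**Exact constants.** For additive costs, we remove the competitive ratio of the online algorithm from the leading term (Theorem 5.4). This gives the three exact constants in Table 1. For example, deadlines with $\alpha=3$ have $R^*(\epsilon)\sim\frac4{27}\epsilon^{-2}$.

### 1.2 Related work

**Energy-efficient scheduling.** Yao, Demers and Shenker [15] introduced the problem with deadlines, for which their algorithm OA is $\alpha^\alpha$-competitive [9]. Albers and Fujiwara [1] introduced energy plus flow time. Its unweighted, fractional weighted and integral weighted versions all have constant-competitive algorithms [3, 8, 10].

**Learning-augmented scheduling.** Optimal and near-optimal trade-offs were recently found for non-clairvoyant scheduling [11, 13], where the speed is fixed.

**Learning-augmented energy-efficient scheduling.** For deadlines, the exponent $\alpha-1$ is not new. Bamas et al. [7] proved a lower bound of this order. Antoniadis et al. [4] obtained consistency $(1-\mu)^{1-\alpha}$ with robustness $2^{\alpha-1}\alpha^\alpha\mu^{1-\alpha}$, in a model where the number and sizes of the jobs are known. For $\alpha=3$, this is about $432\,\epsilon^{-2}$. The order $\epsilon^{1-\alpha}$ is also stated for deadlines in [6], although substitution into the general bound there gives $\epsilon^{-\alpha}$. For flow time and for general costs, we know of no improvement on [6].

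We reuse several ideas from these papers. Sending unpredicted jobs to a separate online algorithm comes from [6, 7], and our first phase is that of [6]. Splitting a job into a trusted part and a safe part appears in [4, 7]. Our lower bounds refine those of [6, 7], in which a small load is followed by a large predicted load that may not arrive.

## 2 Preliminaries

An instance of GES is a finite set $J$ of jobs with release times $r_j$, sizes $p_j>0$, and possibly other parameters. A schedule $S$ gives each job a speed $s_j(t)\ge0$ that vanishes before $r_j$ and has integral $p_j$. We write $s=\sum_js_j$, and $w_j(t)$ for the remaining work of job $j$. The objective is
$$\mathrm{cost}(S)=E(S)+F(S,J),\qquad E(S)=\int s(t)^\alpha\,dt .$$
Its infimum is $\mathrm{OPT}(J)$, which we assume is positive and finite for $J\ne\emptyset$. Subscripts such as $J_{\le t}$ restrict the release times, and $S|_K$ is the restriction of $S$ to the jobs in $K$.

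The quality cost $F\ge0$ depends only on the job parameters and the functions $w_j$, and vanishes on the empty set. We assume two properties throughout.

- $F$ is *subadditive*: $F(S,J_1\cup J_2)\le F(S,J_1)+F(S,J_2)$.
- $F$ is *monotone*: it does not increase when the $w_j$ decrease pointwise or when jobs are deleted. (Monotonicity under deletion is used implicitly in [6].)

We call $F$ *additive* if $F=\sum_jf_j(s_j)$, and *convex* if, in addition, each $f_j$ is convex. For deadlines, $f_j$ is $0$ if the completion time $c_j$ is at most $d_j$, and $\infty$ otherwise. For integral weighted flow time, $f_j=v_j(c_j-r_j)$ with $v_j>0$. For fractional weighted flow time,
$$f_j=\frac{v_j}{p_j}\int_{r_j}^\infty w_j(t)\,dt=\frac{v_j}{p_j}\int(t-r_j)s_j(t)\,dt\ \le\ v_j(c_j-r_j).$$
Deadlines and fractional flow time are convex. Optimal schedules exist for flow time, since a minimizing sequence is bounded in $L_\alpha$ and its weak limit points are optimal.

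To *slow a schedule by a factor $k\ge1$ from time $t$* is to replace $s_j(t+x)$ by $s_j(t+x/k)/k$ for $x\geq0$. If no job is released after $t$, this multiplies the energy used after $t$ by $k^{1-\alpha}$, and the flow time accrued after $t$ by $k$.

**Predictions.** At time $0$ the algorithm receives a predicted instance $\hat J$. As in [6], the errors are
$$\eta_1=\frac{\mathrm{OPT}(J\setminus\hat J)}{\mathrm{OPT}(\hat J)},\qquad \eta_2=\frac{\mathrm{OPT}(\hat J\setminus J)}{\mathrm{OPT}(\hat J)}.$$
We are given a $\gamma$-competitive online algorithm $\mathrm{ON}$, whose cost on $K$ is $\mathrm{ON}(K)$. We are also given a schedule $\hat S$ for $\hat J$ of cost at most $\gamma_{\rm off}\,\mathrm{OPT}(\hat J)$. Asymptotic notation treats $\alpha$ and $\gamma$ as constants.

Rescaling time, work and quality cost by a common factor preserves speeds and rescales all costs. We may therefore assume that $\mathrm{cost}(\hat S)=1$. For additive $F$, we divide this cost among the jobs:
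$$e_j=\int\hat s_j\,\hat s^{\alpha-1},\qquad \hat c_j=e_j+f_j(\hat s_j),\qquad \sum_{j\in\hat J}\hat c_j=\mathrm{cost}(\hat S).$$

Our algorithms add up the speeds of independently simulated components, discarding any speed offered to a finished job. The next lemma is a variant of a lemma of [6].

**Lemma 2.1.** *Let $J_1,\dots,J_m$ partition $J$, with empty parts allowed. Suppose that component $S_i$ completes $J_i$, and possibly also works on other jobs. The sum $S$ of the components satisfies*
$$\mathrm{cost}(S)^{1/\alpha}\le\sum_i\big(E(S_i)+F(S_i,J_i)\big)^{1/\alpha}.$$

*Proof.* We have $F(S,J)\le\sum_iF(S_i,J_i)$. Pair the total speed of $S_i$ with $F(S_i,J_i)^{1/\alpha}$ times the $i$th unit vector of $\mathbb R^m$, and apply Minkowski's inequality to these pairs. ∎

**Performance metrics.** Consider an online algorithm whose input is promised to be a subset $K$ of $\hat J$. We call it *$(\epsilon,R)$-safe* if its cost is always at most $\min\{1+\epsilon,\ R\cdot\mathrm{OPT}(K)\}$. Safety gives consistency, robustness and smoothness together.

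**Lemma 2.2.** *Run an $(\epsilon,R)$-safe algorithm on $J\cap\hat J$, and $\mathrm{ON}$ on $J\setminus\hat J$. The competitive ratio is at most*
$$\min\left\{\big(R^{1/\alpha}+\gamma^{1/\alpha}\big)^\alpha,\ \ \frac{\big(((1+\epsilon)\gamma_{\rm off})^{1/\alpha}+(\gamma\eta_1)^{1/\alpha}\big)^\alpha}{\max\{\eta_1,\ (1-\eta_2^{1/\alpha})^\alpha\}}\right\}.\tag{1}$$
*For additive $F$, the maximum in the denominator can be replaced by a sum.*

*Proof.* Lemma 2.1 gives the first bound. It also shows that the cost is at most $\mathrm{OPT}(\hat J)$ times the numerator of the second, and that
$$\mathrm{OPT}(\hat J)^{1/\alpha}\le\mathrm{OPT}(J\cap\hat J)^{1/\alpha}+\mathrm{OPT}(\hat J\setminus J)^{1/\alpha}.$$
Hence $\mathrm{OPT}(J\cap\hat J)\ge(1-\eta_2^{1/\alpha})^\alpha\,\mathrm{OPT}(\hat J)$. Finally, $\mathrm{OPT}(J)$ is at least each of $\mathrm{OPT}(J\cap\hat J)$ and $\mathrm{OPT}(J\setminus\hat J)$. For additive $F$ it is at least their sum, since $(x+y)^\alpha\ge x^\alpha+y^\alpha$. ∎

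The second term of (1) is the error-dependent bound of [6], whose parameter $\lambda$ corresponds to $1+\epsilon=(1+(\gamma\lambda)^{1/\alpha})^\alpha$. That paper writes a sum in the denominator for all $F$, but the last step above can fail when $F$ is only subadditive. It remains to make $R$ as small as possible.

## 3 The Algorithm

The algorithm of [6] ignores the prediction until the input has cost about $\epsilon^\alpha$, and then follows it. Its analysis allows the whole cost of $\hat S$ to be wasted at that point, which gives robustness $\epsilon^{-\alpha}$.

**Energy and quality cost behave differently.** A good schedule spends only about $u^{1/\alpha}$ energy on a set of jobs whose optimal cost is $u$, since otherwise it could be improved by rescheduling them. No such bound holds for their quality cost, which they may share with other jobs. We therefore add a middle phase in which the prediction is followed while $\mathrm{ON}$ continues to protect the quality cost.

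### 3.1 Description of the algorithm

The algorithm calls a *planner*, which is an online algorithm for subsets of $\hat J$. In this section the planner follows a fixed schedule. Section 5 uses a more refined one.

> **Algorithm 1 (Three-phase scheduling).**
> **Input:** jobs $K\subseteq\hat J$ arriving online, a planner, thresholds $0<\lambda\le\mu$, and a factor $k\ge1$. We require $k=1$ unless $F$ is a flow time cost.
>
> Let $t_1$ be the first time with $\mathrm{ON}(K_{\le t})>\lambda$, and let $K'=K_{\ge t_1}$. Let $t_2$ be the first time with $\mathrm{ON}(K'_{\le t})>\mu$. Either time may be infinite. Run the sum of three components:
> 1. $\mathrm{ON}$ on $K_{<t_1}$, slowed by the factor $k$ from time $t_2$;
> 2. the planner on $K'$;
> 3. $\mathrm{ON}$ on $K'$, switched off at time $t_2$.

### 3.2 Analysis of the algorithm

A planner *has bounds* $(\epsilon_0,\mathcal E,\mathcal G)$ if, on every input of optimal cost $u$, its energy is at most $\mathcal E(u)$ and its cost is at most $\min\{1+\epsilon_0,\mathcal G(u)\}$. We require $\mathcal E$ and $\mathcal G$ to be nondecreasing, and $\mathcal E(u)/u$ and $\mathcal G(u)/u$ to be nonincreasing.

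**Lemma 3.1.** *With such a planner, the cost of Algorithm 1 is at most*
$$\Big((1+\epsilon_0+H)^{1/\alpha}+(k^{1-\alpha}\lambda)^{1/\alpha}\Big)^\alpha+k\lambda,\qquad H=2\alpha\mu^{1/\alpha}\big(\mathcal E(\mu)^{1/\alpha}+2\mu^{1/\alpha}\big)^{\alpha-1}.\tag{2}$$
*It is also at most $R\cdot\mathrm{OPT}(K)$, where*
$$R^{1/\alpha}=\max\Big\{\frac{\mathcal E(\lambda/\gamma)}{\lambda/\gamma},\ \frac{\mathcal G(\mu/\gamma)}{\mu/\gamma}\Big\}^{1/\alpha}+\Big(\frac{\gamma k\lambda}{\mu}\Big)^{1/\alpha}+2\gamma^{1/\alpha}.\tag{3}$$

*Proof.* By definition, $\mathrm{ON}(K_{<t_1})\le\lambda$ and $\mathrm{OPT}(K'_{<t_2})\le\mathrm{ON}(K'_{<t_2})\le\mu$. Before $t_2$, components 2 and 3 behave as they do on the input $K'_{<t_2}$.

Let $s$ be the planner's speed and $h$ the combined speed of components 1 and 3. On $[0,t_2)$, we have $\|s\|_\alpha\le\mathcal E(\mu)^{1/\alpha}$ and $\|h\|_\alpha\le2\mu^{1/\alpha}$. By Hölder's inequality,
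$$\int_0^{t_2}\big((s+h)^\alpha-s^\alpha\big)\le\alpha\int_0^{t_2}h(s+h)^{\alpha-1}\le H .$$
After $t_2$, component 1 uses energy at most $k^{1-\alpha}\lambda$, which we add by Minkowski's inequality. Its quality cost is at most $k\lambda$. This proves (2).

For (3), let $u=\mathrm{OPT}(K)$. If $t_1=\infty$, the cost is at most $\gamma u$. Two cases remain.

- If $t_1<\infty$ and $t_2=\infty$, then $u>\lambda/\gamma$. Components 1 and 3 together complete all jobs, and each costs at most $\gamma u$. The planner uses energy at most $\mathcal E(u)$.
- If $t_2<\infty$, then $u>\mu/\gamma$. Component 1 costs at most $k\lambda\le(\gamma k\lambda/\mu)u$. The planner completes $K'$ at cost at most $\mathcal G(u)$, and component 3 uses energy at most $\gamma u$.

In both cases, Lemma 2.1 gives (3). ∎

We next bound the energy of a fixed schedule. Call a schedule $S$ for $\hat J$ *stable* if there is no $K\subseteq\hat J$ for which replacing $S|_K$ by the schedule of $\mathrm{ON}$ on $K$ lowers the cost by more than $\epsilon$. If $\gamma_{\rm off}\le1+\epsilon$, then $\hat S$ is already stable. Otherwise, at most $1/\epsilon$ replacements make it stable.

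**Lemma 3.2.** *If $S$ is stable and has cost $c\le1$, then every $K\subseteq\hat J$ satisfies*
$$E(S|_K)\le\epsilon+\alpha\big(\gamma\,\mathrm{OPT}(K)\big)^{1/\alpha}.$$

*Proof.* Let $e=E(S|_K)$, and assume that $e>\epsilon$. Deleting $K$ from $S$ saves at least $e$ energy and does not raise the quality cost. Stability and Lemma 2.1 therefore give
$$(c-\epsilon)^{1/\alpha}-(c-e)^{1/\alpha}\le\big(\gamma\,\mathrm{OPT}(K)\big)^{1/\alpha}.$$
The function $x^\alpha$ is $\alpha$-Lipschitz on $[0,1]$, so $e-\epsilon$ is at most $\alpha$ times the left side. ∎

These two lemmas give the main result of this section.

**Theorem 3.3.** *For every monotone subadditive $F$ with a $\gamma$-competitive online algorithm, and every $\epsilon\in(0,1]$, there is an algorithm with competitive ratio at most (1), where*
$$R=O(\epsilon^{-\rho}),\qquad\rho=\max\Big\{\alpha-1,\ \frac{\alpha^2}{2\alpha-1}\Big\}.$$
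*In particular, it is $(1+\epsilon)\gamma_{\rm off}$-consistent and $O(\epsilon^{-\rho})$-robust.*

*Proof.* Let the planner run each job that it receives as in a stable schedule of cost at most $1$. It has bounds $\epsilon_0=0$, $\mathcal E(u)=\epsilon+\alpha(\gamma u)^{1/\alpha}$ and $\mathcal G=1$. For $\delta\in(0,1]$, set
$$x=\epsilon^{\alpha/(2\alpha-1)}\in[\epsilon,1],\qquad\lambda=(\delta\epsilon)^\alpha,\qquad\mu=(\delta x)^\alpha,\qquad k=1 .$$
Then $\mu\le x$ and $\mathcal E(\mu)=O(x)$, so $H=O(\delta x^{2-1/\alpha})=O(\delta\epsilon)$, uniformly in $\delta$. Thus (2) is $1+O(\delta\epsilon)$, which is at most $1+\epsilon$ for a small constant $\delta$.

The two ratios in the maximum in (3) are then $O(\epsilon^{1-\alpha})$ and $O(\epsilon^{-\alpha^2/(2\alpha-1)})$, and the other terms are $O(1)$. So Algorithm 1 is $(\epsilon,O(\epsilon^{-\rho}))$-safe, and Lemma 2.2 applies. ∎

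## 4 The Algorithm for Flow Time

Flow time allows a better trade-off because work can be postponed. When the machine draws power $P$, holding back jobs of total weight $\epsilon P$ costs only an $\epsilon$ fraction of the energy being used. We keep the jobs that we do not trust in a queue that yields to the prediction at such times.

In this section, $F$ is integral or fractional weighted flow time, $\epsilon\in(0,1]$, and
$$a=1-1/\alpha,\qquad b=1+\alpha\epsilon^{-a}.$$

### 4.1 Description of the algorithm

Each job is either *trusted* or *diverted*. Let $q_j=p_j/v_j$. A diverted job is represented in the queue by a copy of size $2p_j$, whose weight is its remaining work divided by $q_j$. The job runs whenever its copy does. While the job is unfinished, its copy has weight at least $v_j$.

Let $W(t,q)$ be the total weight of the copies with $q_j\ge q$. Set $W(t)=W(t,0)$ and
$$\Phi(t)=\frac1{1+a}\int_0^\infty W(t,q)^{1+a}\,dq .$$
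Potentials of this kind, and the use of fractional weights to control integral flow time, are standard [8, 10].

> **Algorithm 2 (Yielding queue).**
> **Input:** jobs $K\subseteq\hat J$ arriving online. Simultaneous arrivals are handled one at a time.
> 1. When job $j$ arrives, let $\Delta_j$ be the increase in $\Phi$ that inserting its copy would cause. Divert $j$ if $b\Delta_j<\hat c_j$, and trust it otherwise.
> 2. Run each trusted job at speed $\hat s_j$. Let $s_T$ be the total speed of the trusted jobs.
> 3. Run an unfinished copy with the smallest $q_j$ at speed
> $$\sigma=\min\{W^{1/\alpha},\ (z-s_T)^+\},\qquad z=(W/\epsilon)^{1/\alpha}.$$

The speed $\sigma$ is measurable in $t$ and locally Lipschitz in $W>0$, so the schedule is well defined.

### 4.2 Analysis of the algorithm

Let $q^\circ$ be the value of $q_j$ for the copy being run. Between arrivals, $W(t,q)$ is constant for $q>q^\circ$. For $q\le q^\circ$, it equals $W(t)$ and falls at rate $\sigma/q^\circ$. Hence
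$$\Phi'(t)=-W^a\sigma .\tag{4}$$
Let $D=\sum_{j\in K}\Delta_j$, where the sum includes the trusted jobs. We first bound the cost in terms of $D$.

**Lemma 4.1.** *Algorithm 2 has cost at most $(1+\epsilon)\min\{1,bD\}$, and $\int W\le(2+\alpha)D$.*

*Proof.* Let $T$ be the set of trusted jobs, $D'=\sum_{j\in K\setminus T}\Delta_j$, and $E=\int(s_T+\sigma)^\alpha$. By (4), $\int W^a\sigma\le D'$.

If $\sigma>0$, then $s_T+\sigma\le z$. So at all times
$$(s_T+\sigma)^\alpha-s_T^\alpha\le\alpha z^{\alpha-1}\sigma=(b-1)W^a\sigma .$$
Since $s_T^\alpha\le s_T\hat s^{\alpha-1}$, we obtain
$$E\le\sum_{j\in T}e_j+(b-1)D'.\tag{5}$$
At each time, either $\sigma=W^{1/\alpha}$ and so $W=W^a\sigma$, or $s_T+\sigma\ge z$ and so $W\le\epsilon(s_T+\sigma)^\alpha$. Therefore
$$\int W\le D'+\epsilon E .\tag{6}$$
The diverted jobs have weighted flow time at most $\int W<\infty$, so they all finish. By (5) and (6), the total cost is at most $(1+\epsilon)X$, where
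$$X=\sum_{j\in T}\hat c_j+bD'=\sum_{j\in K}\min\{\hat c_j,b\Delta_j\}\le\min\{1,bD\}.$$
Finally, $E\le X\le bD$ and $\epsilon b\le1+\alpha$, so (6) gives the second claim. ∎

We next compare each $\Delta_j$ with the optimal schedule, in the style of the dual fitting analysis of Anand, Garg and Kumar [2].

**Lemma 4.2.** $D\le\max\{20,\ 4^\alpha(2+\alpha)^{\alpha-1}\}\cdot\mathrm{OPT}(K)$.

*Proof.* Define $g_j(t)=v_j\int_0^{q_j}W(t,q)^a\,dq$, and let $g_j^0$ be its value just before job $j$ is considered. Inserting the copy of $j$ would add $2v_j$ to $W(t,q)$ for $q\le q_j$. Since $(W+2v_j)^a\le W^a+2v_j^a$,
$$\Delta_j\le2g_j^0+4p_jv_j^a .\tag{7}$$

Arrivals can only increase $g_j$. Between arrivals, it falls at rate at most $v_j\,aW^{a-1}\sigma\le v_j$, because $\sigma\le W^{1-a}$. Also $g_j(t)\le p_jW(t)^a$. Hence, for all $t>r_j$,
$$g_j^0\le v_j(t-r_j)+p_jW(t)^a .$$
Let $S^*$ be an optimal schedule for $K$, of cost $u$. Multiply by $s_j^*(t)/p_j$, integrate, and sum over $j$. Hölder's inequality and Lemma 4.1 give
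$$\sum_jg_j^0\le u+\int s^*W^a\le u+u^{1/\alpha}\big((2+\alpha)D\big)^a .$$

For the second term of (7), Young's inequality gives
$$\frac{p_jv_j^a}{1+a}=\int_{r_j}^\infty s_j^*\Big(\frac{v_jw_j^*}{p_j}\Big)^a\le\int_{r_j}^\infty\Big((s_j^*)^\alpha+\frac{v_jw_j^*}{p_j}\Big),$$
so $\sum_jp_jv_j^a\le2u$. Altogether, $D\le10u+2u^{1/\alpha}((2+\alpha)D)^a$. If $D>20u$, the last term is at least $D/2$, which gives the other bound. ∎

By these lemmas, Algorithm 2 is $(\epsilon,O(b))$-safe. Lemma 2.2 now gives our second main result.

**Theorem 4.3.** *For energy plus integral or fractional weighted flow time, and every $\epsilon\in(0,1]$, there is an algorithm with competitive ratio at most (1), where $R=O(\epsilon^{-(1-1/\alpha)})$. In particular, it is $(1+\epsilon)\gamma_{\rm off}$-consistent and $O(\epsilon^{-(1-1/\alpha)})$-robust.*

## 5 The Extension to Exact Constants

We now give Algorithm 1 a better planner, treating two cases together.

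- **Additive case.** $F$ is any additive cost, and $\nu=\alpha-1$.
- **Flow time case.** $F$ is a flow time cost, and $\nu=1-1/\alpha$. We fix an ordering of $\hat J$ by release time, and only consider planner inputs that are consecutive in this ordering. On receiving its first job, the planner deletes all earlier jobs from $\hat J$ and replaces $\hat S$ by an optimal schedule for the rest. Its input is then a prefix of $\hat J$, and $\mathrm{cost}(\hat S)\le1$.

Define
$$A_1(\nu)=(\alpha-1)^\nu,\qquad A_2(\nu)=\frac1\alpha\Big(\frac{(\alpha-1)\nu}{\alpha+1+\nu}\Big)^\nu .$$
If $F$ is convex, let $A=A_2(\nu)$ and $I=[0,1]$. Otherwise, let $A=A_1(\nu)$ and $I=\{0,1\}$.

### 5.1 Description of the planner

Fix $\delta\in(0,1/10]$. For every sufficiently large constant $\Lambda\ge1$ and all $x,y\ge0$,
$$(x+y)^\alpha\le x^\alpha+(1+\delta)\alpha x^{\alpha-1}y+\Lambda y^\alpha,\qquad(x+y)^\alpha\le(1+\delta)x^\alpha+\Lambda y^\alpha .\tag{8}$$
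Indeed, let $(1+c)^\alpha=1+\delta$. If $y\le cx$, both inequalities hold without the last term. Otherwise $(x+y)^\alpha\le(1+1/c)^\alpha y^\alpha$. We also use Young's inequality in the form
$$\alpha x^{\alpha-1}y\le by^\alpha+(\alpha-1)b^{-1/(\alpha-1)}x^\alpha\qquad(b>0).\tag{9}$$

Set $\omega=1+7\delta$, $b_0=((\alpha-1)/\delta)^{\alpha-1}$ and $B=\omega(1+b_0+\Lambda^2)$. Define
$$\psi(u)=\inf_{b>0}\big\{bu+(\alpha-1)b^{-1/\nu}\big\}=\kappa u^{1/(1+\nu)},\qquad\Psi(u)=\omega\psi(u)+Bu,$$
where $\kappa$ depends only on $\alpha$ and $\nu$. The function $\Psi$ is a concave increasing bijection of $[0,\infty)$.

The planner gives each job a *backup* speed function $\sigma_j$. Backups pay the price $\pi(t)=\alpha\hat s(t)^{\alpha-1}$ per unit of work, which is the marginal cost of adding work to $\hat S$. Number the jobs in order of arrival, and write $\sigma_{<j}=\sum_{i<j}\sigma_i$ and $\sigma_{\le j}=\sigma_{<j}+\sigma_j$.

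> **Algorithm 3 (Budgeted planner).**
> **Input:** a budget rate $R_0$. When job $j$ arrives:
> 1. For a speed function $x$ that completes $j$, define
> $$M_j(x)=f_j(x)+(1+\delta)\int\pi x+\Lambda\int\big((\sigma_{<j}+x)^\alpha-\sigma_{<j}^\alpha\big).$$
> Choose $\sigma_j$ with $m_j:=M_j(\sigma_j)\le(1+\delta)\inf M_j$.
> 2. Set $P_j=\sum_{i\le j}m_i$ and $o_j=\Psi^{-1}(P_j)-\Psi^{-1}(P_{j-1})$.
> 3. Among all $\theta\in I$ with $\theta^\alpha e_j\le R_0o_j$, choose $\theta_j$ to minimize
> $$\chi_j(\theta)=\theta^\alpha e_j+\theta f_j(\hat s_j)+(1-\theta)m_j .$$
> 4. Run $j$ at speed $\theta_j\hat s_j+(1-\theta_j)\sigma_j$.

Step 1 is possible because $0<\mathrm{OPT}(\{j\})\le\inf M_j<\infty$.

### 5.2 Analysis of the planner

**Lemma 5.1.** *For any values $\theta_j\in I$, the speeds in Step 4 have cost at most $\sum_j\chi_j(\theta_j)$.*

*Proof.* Let $x=\sum_j\theta_j\hat s_j\le\hat s$ and $y=\sum_j(1-\theta_j)\sigma_j$. Jensen's inequality with weights $\hat s_j/\hat s$ gives
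$$\int x^\alpha\le\sum_j\theta_j^\alpha e_j .\tag{10}$$
Adding the terms of $y$ one at a time and using convexity gives $y^\alpha\le\sum_j(1-\theta_j)(\sigma_{\le j}^\alpha-\sigma_{<j}^\alpha)$. By the choice of $I$, the quality cost of job $j$ is at most $\theta_jf_j(\hat s_j)+(1-\theta_j)f_j(\sigma_j)$. The first inequality of (8) completes the proof. ∎

The next lemma shows that the $o_j$ sum to at most the optimal cost. Its first step is the usual analysis of greedy load balancing [5, 12, 14].

**Lemma 5.2.** *If $u=\mathrm{OPT}(\{1,\dots,j\})$, then $P_j\le\Psi(u)$.*

*Proof.* Let $S$ be any schedule for these jobs. By convexity and (8),
$$\sum_{i\le j}\big((\sigma_{<i}+s_i)^\alpha-\sigma_{<i}^\alpha\big)\le(\sigma_{\le j}+s)^\alpha-\sigma_{\le j}^\alpha\le\delta\sigma_{\le j}^\alpha+\Lambda s^\alpha .$$
Also $\Lambda\int\sigma_{\le j}^\alpha\le P_j$. Summing the inequalities $m_i\le(1+\delta)M_i(s_i)$ therefore gives
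$$\frac{P_j}{1+\delta}\le F(S)+(1+\delta)\int\pi s+\delta P_j+\Lambda^2E(S).$$
Since $\delta\le1/10$, this implies
$$P_j\le(1+4\delta)\Big(F(S)+\int\pi s+\Lambda^2E(S)\Big).\tag{11}$$

In the additive case, (9) and $\int\hat s^\alpha\le1$ give $\int\pi s\le\psi(E(S))$. The claim follows by letting $\mathrm{cost}(S)$ tend to $u$.

In the flow time case, apply Lemma 5.1 to the input $\hat J$, with $\theta_i=0$ for $i\le j$ and $\theta_i=1$ otherwise. Since $\hat S$ is optimal, we get $\sum_{i\le j}\hat c_i\le P_j$. In particular, $\int_0^{r_j}\hat s^\alpha\le P_j$.

The infimum defining $\psi(u)$ is attained at $\ell=(\alpha/u)^{\nu/(1+\nu)}$, and $\ell\ge1$ because $u\le1$. Take an optimal schedule for jobs $1,\dots,j$, and let $E'$ and $F'$ be its energy and flow time after $r_j$. Let $S$ be this schedule slowed by the factor $\ell$ from time $r_j$. Then $E(S)\le u$ and $F(S)\le u+\ell F'$. Apply (9) with $b=b_0$ before $r_j$, and with $b=\ell^\alpha$ afterwards:
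$$\int\pi s\le b_0u+\delta P_j+\ell E'+(\alpha-1)\ell^{-1/\nu}.$$
Since $E'+F'\le u$, inequality (11) becomes
$$P_j\le(1+4\delta)\big(\psi(u)+(1+b_0+\Lambda^2)u+\delta P_j\big).$$
The claim follows from $(1+4\delta)/(1-\delta-4\delta^2)\le\omega$. ∎

With $\pi=0$, Step 1 needs no prediction, and (11) shows that the backups alone are $O(1)$-competitive. So a suitable algorithm $\mathrm{ON}$ exists for every additive cost.

**Lemma 5.3.** *If $R_0-B\ge R_0/\omega$, then Algorithm 3 has bounds*
$$\epsilon_0=\omega^{1+2/\nu}(A/R_0)^{1/\nu},\qquad\mathcal E(u)=\big((R_0u)^{1/\alpha}+(\Psi(u)/\Lambda)^{1/\alpha}\big)^\alpha,\qquad\mathcal G=\Psi .$$

*Proof.* Let the input have optimal cost $u$. By Lemma 5.2, $\sum_jm_j\le\Psi(u)$ and $\sum_jo_j\le u$. Since $\chi_j(\theta_j)\le\chi_j(0)=m_j$, the cost is at most $\Psi(u)$. By (10), the speeds $\theta_j\hat s_j$ together use energy at most $R_0u$. The backups use energy at most $\Psi(u)/\Lambda$. This gives $\mathcal G$ and $\mathcal E$.

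It remains to show that $\sum_j(\chi_j(\theta_j)-\hat c_j)\le\epsilon_0$. Let $b\ge R_0$, so that $b-B\ge b/\omega$. The number $m_j-bo_j$ is the integral of $\Psi'-b$ over $[\Psi^{-1}(P_{j-1}),\Psi^{-1}(P_j)]$. These intervals do not overlap, and $\Psi$ is concave, so
$$\sum_j(m_j-bo_j)^+\le\sup_x\big(\Psi(x)-bx\big)\le\omega\sup_x\Big(\psi(x)-\frac{bx}{\omega^2}\Big)\le\omega^{1+2/\nu}(\alpha-1)b^{-1/\nu}.\tag{12}$$

If $e_j\le R_0o_j$, then $\theta=1$ is allowed and $\chi_j(\theta_j)\le\hat c_j$. Consider a job with $e_j>R_0o_j$. If $I=\{0,1\}$, then $\chi_j(\theta_j)-\hat c_j\le m_j-R_0o_j$, and (12) with $b=R_0$ finishes the proof.

If $I=[0,1]$, then $\theta=(R_0o_j/e_j)^{1/\alpha}\in(0,1)$ is allowed. Hence
$$\chi_j(\theta_j)-\hat c_j\le(1-\theta)m_j-(\theta^{-\alpha}-1)R_0o_j=\int_\theta^1\big(m_j-\alpha R_0y^{-\alpha-1}o_j\big)\,dy .$$
Sum over $j$, and apply (12) with $b=\alpha R_0y^{-\alpha-1}$ for each $y\in(0,1]$. The total is at most
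$$\omega^{1+2/\nu}(\alpha-1)(\alpha R_0)^{-1/\nu}\int_0^1y^{(\alpha+1)/\nu}\,dy=\omega^{1+2/\nu}\big(A_2(\nu)/R_0\big)^{1/\nu}.\qquad∎$$

**Theorem 5.4.** *As $\epsilon\to0$, there is in both cases a $(1+\epsilon)\gamma_{\rm off}$-consistent algorithm with robustness $(A+o(1))\epsilon^{-\nu}$. In the additive case, it also satisfies the error-dependent bound in (1).*

*Proof.* Fix $\delta$. We choose a small constant $\zeta\in(0,1)$, then a large constant $\Lambda$, and then let $\epsilon\to0$. Run Algorithm 1 with Algorithm 3 as its planner, using
$$R_0=A\,\omega^{\nu+2}\big((1-\delta)\epsilon\big)^{-\nu},\qquad\lambda=\zeta^\alpha\epsilon^{1+\nu},\qquad\mu=\zeta^{-1}\epsilon^{1+\nu}.$$
Take $k=1$ in the additive case and $k=\epsilon^{-\nu}$ in the flow time case. In the latter, assume for now that $K$ is a prefix of $\hat J$. The proof of Lemma 3.1 then applies the planner only to consecutive inputs.

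*Cost.* Lemma 5.3 applies for small $\epsilon$, with $\epsilon_0=(1-\delta)\epsilon$. In both cases $k^{1-\alpha}\lambda=(\zeta\epsilon)^\alpha$ and $k\lambda\le\zeta\epsilon$. Also $\mathcal E(\mu)=O(\epsilon)$, so $H=O(\epsilon^{1+\nu/\alpha})$. Thus (2) is at most
$$1+(1-\delta)\epsilon+(\alpha+1)\zeta\epsilon+o(\epsilon).$$
If $(\alpha+1)\zeta<\delta$, this is at most $1+\epsilon$ for small $\epsilon$.

*Robustness.* We have
$$\frac{\Psi(\mu/\gamma)}{\mu/\gamma}=\omega\kappa(\gamma\zeta)^{\nu/(1+\nu)}\epsilon^{-\nu}+B,\qquad\frac{\gamma k\lambda}\mu\le\gamma\zeta^{\alpha+1}\epsilon^{-\nu}.$$
Choose $\zeta$ so that, for small $\epsilon$, these are at most $R_0$ and $\delta^\alpha R_0$ respectively. Next,
$$\frac{\Psi(\lambda/\gamma)}{\lambda/\gamma}=\omega\kappa(\gamma\zeta^{-\alpha})^{\nu/(1+\nu)}\epsilon^{-\nu}+B .$$
Choose $\Lambda$ so that this is at most $\Lambda\delta^\alpha R_0$ for small $\epsilon$. Both choices are possible because $B$ does not depend on $\epsilon$. Now (3) gives $R^{1/\alpha}\le(1+2\delta)R_0^{1/\alpha}+2\gamma^{1/\alpha}$. Since $\delta$ is arbitrary, we can achieve $R=(A+o(1))\epsilon^{-\nu}$.

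In the additive case, Lemma 2.2 completes the proof. In the flow time case, let $K$ be the longest prefix of $\hat J$ contained in $J$. Membership in $K$ can be decided online. Give $J\setminus K$ to a separate copy of $\mathrm{ON}$. This copy is idle when $J=\hat J$, and by Lemma 2.1 the robustness is at most $(R^{1/\alpha}+\gamma^{1/\alpha})^\alpha\sim R$. ∎

### 5.3 Results for well-studied GES problems

Taking $\gamma_{\rm off}=1+o(\epsilon)$ in Theorem 5.4, and using the lower bounds of Appendix A, gives the following.

**Corollary 5.5.** *Fix $\alpha>1$ and let $\epsilon\to0$.*

1. *Every additive cost has $R^*(\epsilon)\le(A_1(\alpha-1)+o(1))\epsilon^{1-\alpha}$, and some additive cost attains this bound.*
2. *For deadlines, $R^*(\epsilon)\sim A_2(\alpha-1)\,\epsilon^{1-\alpha}$.*
3. *For fractional weighted flow time, $R^*(\epsilon)\sim A_2(1-1/\alpha)\,\epsilon^{-(1-1/\alpha)}$.*
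4. *For integral flow time, weighted or not, $\epsilon^{1-1/\alpha}R^*(\epsilon)$ lies between $A_2(1-1/\alpha)-o(1)$ and $A_1(1-1/\alpha)+o(1)$.*

### 5.4 Discussion

All exponents in Table 1 are tight. We have not determined the leading constant for integral flow time or for the subadditive class. For flow time, the constant of Theorem 5.4 comes without a smoothness guarantee, whereas Theorem 4.3 gives smoothness with the optimal exponent. We make no claim about the running time of Algorithm 3. The preprocessing before Lemma 3.2 may take exponential time, but it is not needed when $\gamma_{\rm off}\le1+\epsilon$.

## References

[1] S. Albers and H. Fujiwara. Energy-efficient algorithms for flow time minimization. *ACM Transactions on Algorithms*, 3(4), 2007.

[2] S. Anand, N. Garg and A. Kumar. Resource augmentation for weighted flow-time explained by dual fitting. *SODA*, 2012.

[3] L. Andrew, A. Wierman and A. Tang. Optimal speed scaling under arbitrary power functions. *SIGMETRICS Performance Evaluation Review*, 37(2), 2009.

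[4] A. Antoniadis, P. Jabbarzade Ganje and G. Shahkarami. A novel prediction setup for online speed-scaling. *SWAT*, 2022. arXiv:2112.03082.

[5] B. Awerbuch, Y. Azar, E. Grove, M.-Y. Kao, P. Krishnan and J. Vitter. Load balancing in the $L_p$ norm. *FOCS*, 1995.

[6] E. Balkanski, N. Perivier, C. Stein and H.-T. Wei. Energy-efficient scheduling with predictions. *NeurIPS*, 2023. arXiv:2402.17143.

[7] É. Bamas, A. Maggiori, L. Rohwedder and O. Svensson. Learning augmented energy minimization via speed scaling. *NeurIPS*, 2020. Full version: arXiv:2010.11629.

[8] N. Bansal, H.-L. Chan and K. Pruhs. Speed scaling with an arbitrary power function. *ACM Transactions on Algorithms*, 9(2), 2013.

[9] N. Bansal, T. Kimbrel and K. Pruhs. Speed scaling to manage energy and temperature. *Journal of the ACM*, 54(1), 2007.

[10] N. Bansal, K. Pruhs and C. Stein. Speed scaling for weighted flow time. *SIAM Journal on Computing*, 39(4), 2010.

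[11] Z. Benomar and V. Perchet. Pareto-optimal non-clairvoyant scheduling with predictions. arXiv:2610.32503, 2026.

[12] A. Gupta, R. Krishnaswamy and K. Pruhs. Online primal-dual for non-linear optimization with applications to speed scaling. arXiv:1109.5931, 2011.

[13] S. Li, N. Christianson and T. Li. Near-optimal consistency-robustness bounds for non-clairvoyant scheduling. arXiv:2610.29037, 2026.

[14] N. K. Thang. Online primal-dual algorithms with configuration linear programs. arXiv:1708.04903, 2017.

[15] F. Yao, A. Demers and S. Shenker. A scheduling model for reduced CPU energy. *FOCS*, 1995.

## Appendix A. The trade-offs are optimal

Throughout this appendix, we consider an algorithm that is $(1+\epsilon)$-consistent and $R$-robust. Randomized algorithms are evaluated by their expected cost on a fixed input.

### A.1 Warm-up: additive costs

Give each job a deadline and a *milestone*, which is a positive amount of work to be done by a given time. Let $f_j=0$ if the job meets its deadline or its milestone, and $f_j=\infty$ otherwise. This cost is monotone and additive.

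**Proposition A.1.** *For this cost, every deterministic algorithm has $1+\epsilon\ge(1+R^{-1/(\alpha-1)})^{\alpha-1}$. Hence $R\ge(1-o(1))((\alpha-1)/\epsilon)^{\alpha-1}$.*

*Proof.* Let $0<p<R^{-1/(\alpha-1)}$ and $0<\tau<p$, and set $q=(p\tau^{\alpha-1})^{1/\alpha}<p$. The prediction has two jobs, both with deadline $\tau+1$.

- Job 1 has release time $0$ and size $p$. Its milestone is $q$ units by time $\tau$, which takes energy $p$.
- Job 2 has release time $\tau$ and size $1$. Its milestone is completion by its deadline.

After meeting its milestone, job 1 can be finished arbitrarily slowly. So $\mathrm{OPT}(\hat J)\le1+p$.

If only job 1 arrives, the optimal cost is at most $p^\alpha$. The algorithm therefore uses energy at most $Rp^\alpha<p$ before time $\tau$, and misses the milestone. On the input $\hat J$, it must then do at least $1+p-q$ work in $[\tau,\tau+1]$. Thus $1+\epsilon\ge(1+p-q)^\alpha/(1+p)$. Let $\tau\to0$, and then let $p\to R^{-1/(\alpha-1)}$. ∎

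### A.2 Deadlines and flow time

We treat both problems together, with $\nu=\alpha-1$ for deadlines and $\nu=1-1/\alpha$ for flow time. For flow time, all jobs have unit size and weight. We bound the algorithm's cost from below using fractional flow time, and optimal costs from above using integral flow time. The result therefore covers every flow time variant.

The prediction consists of small batches released before a time $\tau$, followed by a large load. The large load has total work $N$, initial speed $Z$ and energy $C$. We write $\phi=\alpha Z^{\alpha-1}$.

**The large load.** For deadlines, it is one job of size $1$ released at time $\tau$, and $N=Z=C=1$. All jobs, including the batches, have deadline $\tau+1$.

For flow time, let $N$ be an integer, and define $Z$ by $N=(\alpha-1)Z^\alpha$. For $t\in[0,\phi]$, define $z(t)$ by $\alpha z(t)^{\alpha-1}=\phi-t$. Then
$$\int_0^\phi z=N,\qquad C:=\int_0^\phi z^\alpha=\frac{\alpha(\alpha-1)}{2\alpha-1}Z^{2\alpha-1}.$$
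For $m=1,\dots,N$, release one job at the time $\tau+t$ at which $\int_0^tz=m-1$. Running at speed $z$ serves these jobs with energy $C$ and flow time $\phi$.

In both problems,
$$\frac\nu{1+\nu}\,\phi N=(\alpha-1)C .\tag{13}$$

**Lemma A.2.** *If $L$ units of earlier work remain at time $\tau$ and the large load arrives, then the cost incurred after $\tau$ is at least $C+\phi L$.*

*Proof.* For deadlines, the cost is at least $(1+L)^\alpha\ge1+\alpha L$.

For flow time, let $s(t)$ be the speed at time $\tau+t$. The remaining work at that time is at least $L+\int_0^t(z-s)$. So the flow time accrued in $[\tau,\tau+\phi]$ is at least
$$\phi L+\int_0^\phi(\phi-t)(z-s)=\phi L+\int_0^\phi\alpha z^{\alpha-1}(z-s)\ge\phi L+\int_0^\phi(z^\alpha-s^\alpha).$$
Adding the energy gives the claim. ∎

**The batches.** Fix an integer $n\ge2$. The asymptotic notation below refers to $R\to\infty$ with $n$ fixed. For $i=1,\dots,n$, let
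$$y_i=i/n,\qquad b_i=\alpha Ry_i^{-\alpha-1},\qquad Q_i=Nb_i^{-1/\nu},\qquad Q_0=0 .$$
For flow time, choose $N$ so that $NR^{-1/\nu}\to\infty$, and round each $Q_i$ down to an integer. Rounding changes it by a factor $1-o(1)$.

Batch $i$ has total work $\Delta_i=Q_i-Q_{i-1}$. It is released at the start of slot $i$, which has length $\Delta_i/(Zy_i^{1/(\alpha-1)})$. The slots are consecutive, starting at time $0$, and $\tau$ is the end of slot $n$.

**Lemma A.3.** *Let $U_i$ be the optimal cost of the first $i$ batches alone. Then*
$$U_i\le(1+o(1))\frac{\phi Q_i}{(1+\nu)b_i},\qquad\mathrm{OPT}(\hat J)\le C+\frac\phi\alpha\sum_iy_i\Delta_i+o(\phi Q_n)=(1+o(1))C .$$

*Proof.* For deadlines, $U_i\le Q_i^\alpha=Q_i/b_i$, and $\phi=1+\nu$.

For flow time, all batch jobs together accrue flow time at most $Q_n\tau$ before time $\tau$. Since $\nu<1$,
$$Q_n\tau=O(Q_n^2/Z)=O(\phi Q_nR^{-1/\nu})=o(\phi Q_n/R).$$
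To bound $U_i$, wait until $\tau$ and then run one job at a time, at speed $(m/(\alpha-1))^{1/\alpha}$ when $m$ jobs remain. The cost after $\tau$ is
$$\sum_{m=1}^{Q_i}\alpha\Big(\frac m{\alpha-1}\Big)^\nu=(1+o(1))\frac{\alpha Q_i}{1+\nu}\Big(\frac{Q_i}{\alpha-1}\Big)^\nu=(1+o(1))\frac{\phi Q_i}{(1+\nu)b_i}.$$

For the second bound, in either problem, run each batch at constant speed in its own slot, and then serve the large load. Slot $i$ uses energy $y_iZ^{\alpha-1}\Delta_i=\phi y_i\Delta_i/\alpha$. In the flow time problem, the flow time is at most $Q_n\tau+\phi=o(\phi Q_n)$. Finally, $\phi Q_n=o(C)$ by (13). ∎

**Proposition A.4.** *For deadlines and for flow time, every randomized algorithm has $R\ge(A_2(\nu)-o(1))\epsilon^{-\nu}$ as $\epsilon\to0$.*

*Proof.* On the input $\hat J$, let $g_i$ and $x_i$ be the expected energy used and work done in slot $i$. Until that slot ends, the input is indistinguishable from one that stops after batch $i$. Hence
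$$g_1+\dots+g_i\le RU_i .\tag{14}$$
Apply (9) with $x=Z$, with $y$ equal to the algorithm's speed, and with $b=y_i^{-\alpha}$. Integrating over slot $i$ gives
$$\phi x_i\le y_i^{-\alpha}g_i+(1-1/\alpha)\phi y_i\Delta_i .$$
By Lemma A.2, the expected cost is at least $C+\sum_i(g_i+\phi(\Delta_i-x_i))$. Subtracting the bound of Lemma A.3 and using consistency, we get
$$\epsilon\,\mathrm{OPT}(\hat J)\ge\sum_i\big((1-y_i)\phi\Delta_i-(y_i^{-\alpha}-1)g_i\big)-o(\phi Q_n).$$
Summation by parts and (14) give
$$\sum_i(1-y_i)\Delta_i=\frac1n\sum_{i<n}Q_i,\qquad\sum_i(y_i^{-\alpha}-1)g_i\le\sum_{i<n}(y_i^{-\alpha}-y_{i+1}^{-\alpha})RU_i\le\frac1n\sum_{i<n}b_iU_i .$$
By Lemma A.3 and (13),
$$\epsilon\ge\frac{1-o(1)}{C}\cdot\frac\nu{1+\nu}\cdot\frac\phi n\sum_{i<n}Q_i=(1-o(1))(\alpha-1)(\alpha R)^{-1/\nu}\,\frac1n\sum_{i<n}y_i^{(\alpha+1)/\nu}.$$
As $n$ grows, the last average tends to $\nu/(\alpha+1+\nu)$. So $\epsilon\ge(1-o(1))(A_2(\nu)/R)^{1/\nu}$ as $R\to\infty$. An $R$-robust algorithm is also $R'$-robust for every $R'\ge R$, so this proves the claim. ∎

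### A.3 Subadditive costs

Give each job a deadline $d_j>r_j$ and a penalty $v_j\in(0,\infty]$. The *maximum penalty* cost is
$$F=\max\{v_j:c_j>d_j\},\qquad\max\emptyset=0 .$$
It is monotone and subadditive. We first check that it satisfies the remaining hypothesis of Theorem 3.3.

**Lemma A.5.** *The maximum penalty problem has an $O(1)$-competitive online algorithm.*

*Proof.* Let $u_j$ be the optimal cost of the first $j$ jobs, and $u$ that of all jobs. Accept job $j$ if $v_j>2u_j$. Schedule the accepted jobs with OA, which meets all deadlines and uses at most $\alpha^\alpha$ times the minimum energy needed to do so [9].

Run a rejected job $j$ so slowly that its own energy is at most $2^{-j\alpha}u_j$. The rejected jobs together then have energy at most $u$ and penalty at most $2u$.

Put an accepted job $j$ in class $i$ if $2^{i-1}<u_j\le2^i$. Every job in class $i$ has penalty above $2^i$, while the prefix ending with the last job of the class has optimal cost at most $2^i$. So every schedule close enough to optimal for this prefix meets all deadlines of the class. The class can therefore be completed on time with energy at most $2^i$.

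By Minkowski's inequality, all accepted jobs can be completed on time with energy at most $\big(\sum_{i:\,2^i<2u}2^{i/\alpha}\big)^\alpha=O(u)$. Lemma 2.1 completes the proof. ∎

**Proposition A.6.** *For the maximum penalty cost, every randomized algorithm has $R=\Omega(\epsilon^{-\rho})$.*

*Proof.* With infinite penalties, this is the problem with deadlines. So $R=\Omega(\epsilon^{1-\alpha})$ by Proposition A.4.

For the other exponent, let $\tau=(3R)^{-1/\alpha}<1$ and $q=\tau^{2-1/\alpha}$. The prediction has four jobs.

| Job | Release time | Deadline | Size | Penalty |
|---|---|---|---|---|
| 1 | $0$ | $1+\tau$ | $\tau$ | $\infty$ |
| 2 | $0$ | $\tau$ | $q$ | $1$ |
| 3 | $\tau$ | $1+\tau$ | $1$ | $\infty$ |
| 4 | $\tau$ | $1+\tau$ | $1$ | $1$ |

Running jobs 1 and 3 at speed $1$, and then the others arbitrarily slowly, shows that $\mathrm{OPT}(\hat J)\le2+\tau$.

If only jobs 1 and 2 arrive, the optimal cost is at most $q^\alpha\tau^{1-\alpha}+\tau^\alpha=2\tau^\alpha$. The algorithm's expected cost is then at most $2R\tau^\alpha=2/3$. So it finishes job 2 on time with probability at least $1/3$. The same holds on the input $\hat J$, since the two inputs agree before time $\tau$.

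On $\hat J$, let $X_2$ and $X_4$ indicate that jobs 2 and 4 are on time. At least $1+\tau+qX_2+X_4$ work is done in $[0,1+\tau]$. Since $s^\alpha\ge1+\alpha(s-1)$, the energy is at least $1+\tau+\alpha(qX_2+X_4)$. The penalty is at least $1-X_4$. The expected cost is therefore at least $2+\tau+q/3$, and consistency gives
$$\epsilon\ge\frac q9=\frac19(3R)^{-(2\alpha-1)/\alpha^2}.$$
Thus $R=\Omega(\epsilon^{-\alpha^2/(2\alpha-1)})$. ∎
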